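\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pe}{Pe}
\DeclareMathOperator{\supp}{supp}

\title{The optimal H\"older exponent for a drift-diffusion equation with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
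\maketitle

\begin{abstract}
We determine how much H\"older regularity is propagated by the system
\[ u_t+b\cdot\nabla u-\Delta u=\nabla p,\qquad \dv u=0 \]
in $\R^n$, $n\ge2$, when the $\dot B^\beta_{\infty,\infty}$ seminorm of the divergence-free drift is bounded by a multiple of a given function $g(t)$. The threshold exponent is $1-\frac{n+2}2\delta(g)$, where $\delta(g)$ is the logarithmic density of the scales at which the P\'eclet number is not small. This holds for every integrable $g$ if $0<\beta<1$. If $-1<\beta\le0$, it holds when $g$ is nondecreasing or lies in the critical weak Lebesgue space. The condition of Silvestre and Vicol is a special case of $\delta(g)=0$. Regularity follows from a Campanato iteration. Optimality follows from a control argument, in which the pressure is used to concentrate kinetic energy.
\end{abstract}

\section{Introduction}

A basic question about advection and diffusion is how large the drift may be before solutions lose their continuity. For a scalar and a divergence-free drift, a bound in the scale invariant space $L^\infty_tBMO^{-1}_x$ already gives H\"older continuity \cite{FV,SSSZ}. These results use the De Giorgi--Nash--Moser method, which is not available for the system
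\begin{equation}\label{e:main}
u_t+b\cdot\nabla u-\Delta u=\nabla p,\qquad \dv u=\dv b=0,\qquad u(\cdot,0)=u_0,
\end{equation}
posed for $x\in\R^n$, $n\ge2$, and $0\le t\le T$.

Silvestre and Vicol \cite{SV} proved that \eqref{e:main} propagates the $C^\alpha$ seminorm for every $\alpha\in(0,1)$, provided that $\beta\in(-1,1]$ and
\begin{equation}\label{e:SV}
[b(t)]_{M^\beta}\le g(t),\qquad g\in L^{p_*}(0,T),\qquad p_*=\frac2{1+\beta}.
\end{equation}
Here $M^\beta$ is a H\"older or Lipschitz space for $\beta>0$, $BMO$ for $\beta=0$, and an $L^1$-based Morrey space for $\beta<0$. Condition \eqref{e:SV} is invariant under the scaling $b\mapsto rb(rx,r^2t)$.

Gradient bounds for \eqref{e:main} are due to Zhang \cite{Zhang} for drifts in a Kato class, and to Ibdah \cite{Ib1} for $\beta\in(0,1)$ and nondecreasing $g\in L^{p_*}$. For certain supercritical drifts, Ibdah \cite{Ib2} has obtained H\"older bounds that are integrated in time. For the Navier--Stokes equations, where $b=u$, the Prodi--Serrin condition has Besov, Lorentz and logarithmic refinements \cite{CS,Sohr,MS,CV}.

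In this paper we prescribe the function $g$, with no scale invariance imposed on it, and ask exactly which exponents are propagated. We take $\beta\in(-1,1)$, since for $\beta=1$ condition \eqref{e:SV} already admits all integrable $g$. We measure the drift by the least constant $[b]_\beta$ such that
\begin{equation}\label{e:besov}
\Big|\int b\,\xi\dd x\Big|\le[b]_\beta\,r^{n+1+\beta}\|\nabla\xi\|_\infty
\quad\text{for all balls $B_r(x)$ and all $\xi\in C_c^\infty(B_r(x))$ with }\int\xi=0.
\end{equation}
This is a seminorm for $\dot B^\beta_{\infty,\infty}$. Clearly $[b]_\beta\le[b]_{M^\beta}$, and the two are equivalent if $\beta>0$.

Let $0\le g\in L^1(0,T)$, extended by zero to negative times. The \emph{P\'eclet number} at time $t$ and scale $r$ is
\[
\Pe(t,r)=\frac1r\sup_{0<\ell\le r}\ \ell^\beta\int_{t-\ell^2}^tg(s)\dd s .
\]
For $\beta\ge0$ the supremum is attained at $\ell=r$. We call $r$ a \emph{bad scale} if $\Pe(t,r)>\eps$, and count the bad scales above $\rho$ by
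\[
\mu_\eps(t,\rho)=\int_\rho^\infty\mathbf 1_{\{\Pe(t,r)>\eps\}}\frac{\dd r}r .
\]
Their \emph{density} $\delta(g)\in[0,\infty]$ is the infimum of the numbers $d\ge0$ such that
\begin{equation}\label{e:density}
\sup_{0<t\le T,\ \rho>0}\Big(\mu_\eps(t,\rho)-d\log^+\frac{\sqrt t}\rho\Big)<\infty\qquad\text{for every }\eps>0.
\end{equation}
Note that $\delta(Kg)=\delta(g)$ for all $K>0$. Weak solutions, regular drifts and smooth solutions are defined in Section~\ref{s:prelim}.

\begin{thm}\label{t:main}
Let $n\ge2$, $\beta\in(-1,1)$ and $0\le g\in L^1(0,T)$. If $\beta\le0$, assume that $g$ is nondecreasing or that $g\in L^{p_*,\infty}(0,T)$. Set
\[ \alpha_*=1-\frac{n+2}2\,\delta(g). \]
\begin{enumerate}
\item[(a)] Let $0<\gamma\le\alpha<\alpha_*$ and $K>0$. For every locally integrable divergence-free $b$ with $[b(t)]_\beta\le Kg(t)$, and every divergence-free $u_0\in C^\gamma$, the system \eqref{e:main} has a weak solution with
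\begin{equation}\label{e:holder}
[u(t)]_{C^\alpha}\le C\,t^{-(\alpha-\gamma)/2}[u_0]_{C^\gamma},\qquad 0<t\le T.
\end{equation}
The constant $C$ depends only on $n,\alpha,\beta,\gamma,K$ and $g$.
\item[(b)] Let $\alpha\in(0,1)$ and $\alpha>\alpha_*$. Then there is $K$ such that $\sup_t[u(t)]_{C^\alpha}/[u_0]_{C^\alpha}$ is unbounded over the smooth solutions with $u_0\in C_c^\infty$ and with regular drifts satisfying $[b(t)]_\beta\le Kg(t)$.

If $g$ is nondecreasing, then for every nonzero divergence-free $u_0\in C_c^\infty$ there is a single drift with this bound, regular on $[0,T']$ for all $T'<T$, such that $\limsup_{t\to T}[u(t)]_{C^\alpha}=\infty$.
\end{enumerate}
\end{thm}

In particular, for these $g$, all exponents $\alpha\in(0,1)$ are propagated for all $K$ \emph{if and only if} $\delta(g)=0$.

\begin{remark}
If $g\in L^{p_*,s}$ with $p_*\le s<\infty$, then $\delta(g)=0$, and the constant in \eqref{e:holder} is at most $C\exp(C\|Kg\|^s_{L^{p_*,s}})$ with $C$ independent of $g$ (Remark~\ref{r:lorentz}). The case $s=p_*$, $\gamma=\alpha$ contains the estimate of \cite{SV} for $\beta<1$. Theorem~\ref{t:main} also allows the drift to be large on a positive proportion of the scales: some H\"older regularity persists as long as $\delta(g)<2/(n+2)$. Every density in $[0,1]$ occurs (Remark~\ref{r:examples}).
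\end{remark}

\begin{remark}
Part (b) holds for all integrable $g$ and all $\beta\in(-1,1)$. For $\beta<0$, part (a) is false for general $g$ (Remark~\ref{r:pulses}), so the additional assumption cannot simply be dropped. For general $g$ and $\beta\le0$, Theorem~\ref{t:modulus} gives an estimate in terms of a larger P\'eclet number, but we do not determine the optimal exponent. We make no claim about $\alpha=\alpha_*$.
\end{remark}

The same estimates show how far the integrability in \eqref{e:SV} can be pushed into the supercritical range. No monotonicity is assumed here.

\begin{cor}\label{c:log}
Let $\beta\in(-1,1)$, $\gamma\in(0,1)$, and suppose that $[b(t)]_\beta\le g(t)$ with
\[ \int_0^T\frac{g^{p_*}}{\log(e+g)}\dd t<\infty. \]
For every divergence-free $u_0\in C^\gamma$ there is a weak solution such that $[u(t)]_{C^\alpha}$ is locally bounded on $(0,T]$ for all $\alpha\in[\gamma,1)$. If $\log(e+g)$ is replaced by $w(g)$, where $w\ge1$ and $w(s)/\log s\to\infty$ as $s\to\infty$, then for each $\alpha\in(0,1)$ the $C^\alpha$ seminorm can blow up at time $T$ from smooth data.
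\end{cor}

The formula for $\alpha_*$ has a simple explanation. Consider the $L^2$ mean oscillation of $u$ on balls of radius $r$, divided by $r$. Across good scales $u$ is close to a caloric function, and this ratio hardly grows. Across bad scales, from $r$ down to $r'$, it grows at most by $(r/r')^{(n+2)/2}$, which corresponds to all the energy of a ball moving into a smaller one. The main point of the paper is that this crude bound is attained.

For part (a) we take from \cite{SV} the use of Campanato's theorem and the two cancellations in the pressure term. We follow the flow of the mollified drift, as in \cite{CaV}. Iterations that tolerate a small proportion of bad scales are used in homogenization; see for instance \cite[Section 4.4]{ABK}.

For part (b) we regard $b$ as a control. Two drifts with disjoint supports fail to commute because of the pressure. This reflects the curvature of the group of volume preserving maps \cite{Arnold}, and we use it to move energy into an arbitrarily small vortex. Brackets and fast switching are standard tools of geometric control \cite{AS}, and the thin tubes that we need for $\beta<0$ are reminiscent of Mikado flows \cite{DS}. Spatial concentration in the inviscid version of \eqref{e:main} was observed numerically by Kumar and Weber \cite{KW}.

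Part (a) is proved in Section~\ref{s:upper}, and part (b) in Sections~\ref{s:control} and~\ref{s:lower}.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R^n)$, and $\la y\ra=(1+|y|^2)^{1/2}$. Let $\HH$ be the space of divergence-free $L^2$ fields, $\HH^\infty=\HH\cap\bigcap_mH^m$, and $\PP=I-\nabla\Delta^{-1}\dv$.

\begin{defn}[\bf Weak solutions]
Let $b\in L^1_{loc}(\R^n\times[0,T])$ be divergence-free. A locally bounded divergence-free field $u$ is a weak solution of \eqref{e:main} if
\[ \int_0^T\!\!\int u\cdot(\xi_t+b\cdot\nabla\xi+\Delta\xi)\dd x\dd t=-\int u_0\cdot\xi(\cdot,0)\dd x \]
for all divergence-free $\xi\in C_c^\infty(\R^n\times[0,T))$.
\end{defn}

Such test fields have mean zero in $x$. Adding a bounded function of $t$ to $u$ therefore affects neither this definition nor our estimates, which involve only seminorms.

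A divergence-free drift is \emph{regular} if $\nabla^mb\in L^1_tL^\infty_x$ for all $m\ge0$. For such $b$ and $u_0\in\HH^\infty$, the energy method gives a unique solution $u\in C([0,T];\HH^\infty)$, which we call the \emph{smooth solution}. For every absolutely continuous path $U$ in $\HH^\infty$,
\begin{equation}\label{e:stab}
\|u(t)-U(t)\|\le\|u(s)-U(s)\|+\int_s^t\|U_t+\PP(b\cdot\nabla U)-\Delta U\|\dd t'.
\end{equation}
In particular, solution operators are contractions on $\HH$.

Let $\kappa$ be a radial mollifier supported in $B_1$, and write $\kappa_r=r^{-n}\kappa(\cdot/r)$ and $b_r=\kappa_r*b$. We call $q\in[1,2)$ \emph{admissible} if $q=1$ in the case $\beta>0$, and if $q>1$ and $q\ge2/(2+\beta)$ in the case $\beta\le0$. An admissible $q$ satisfies $q<p_*$. We set
\[ \sigma=2-2/q,\qquad\nu=1-\beta-\sigma\in(0,1],\qquad\beta'=\max\{\beta,1/2\}. \]

\begin{lemma}[\bf Splitting the drift]\label{l:split}
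Let $b$ be a smooth bounded field and $q$ admissible. Then $\|\nabla b_r\|_\infty\le Cr^{\beta-1}[b]_\beta$, and for $F\in W^{1,1}$,
\[
|b_1(y)-b_1(0)|\le C[b]_\beta\la y\ra^{\beta'},\qquad
\Big|\int(b-b_1)\cdot F\Big|\le C[b]_\beta\|F\|_{L^1}^{1-\sigma}\|\nabla F\|_{L^1}^\sigma .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:split}]
We have $\partial_rb_r=-\sum_j\partial_j\big((x_j\kappa)_r*b\big)$, and the kernels $\nabla\kappa_r$, $\partial_r\kappa_r$ and $(x_j\kappa)_r$ have mean zero. By \eqref{e:besov},
\[ r\|\nabla b_r\|_\infty+r\|\partial_rb_r\|_\infty+\|(x_j\kappa)_r*b\|_\infty\le Cr^\beta[b]_\beta, \]
and this step needs no smoothness of $b$. Comparing $b_1$ with $b_R$, $R=\la y\ra$, gives the growth bound. The last integral in the statement is at most
$C[b]_\beta\int_0^1r^{\beta-1}\min\{\|F\|_{L^1},r\|\nabla F\|_{L^1}\}\dd r$.
This suffices if $\beta>0$. If $\beta\le0$, use $r^{\beta-1}\le r^{-\sigma-1}$ and integrate over $(0,\infty)$.
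\end{proof}

The mean oscillation of a field $f$ at scale $r$ is
\[ \omega(f,r)=\sup_x\inf_{c\in\R^n}\Big(\frac1{|B_r|}\int_{B_r(x)}|f-c|^2\Big)^{1/2}. \]
For $r'\le r$, inclusion of balls and a chain of overlapping balls give, respectively,
\begin{equation}\label{e:osc}
\omega(f,r')\le(r/r')^{n/2}\omega(f,r),\qquad\omega(f,r)\le C(r/r')\,\omega(f,r').
\end{equation}

\begin{thm}[\bf Campanato \cite{Camp}]\label{t:camp}
For $\alpha\in(0,1)$, the seminorms $[f]_{C^\alpha}$ and $\sup_{r>0}r^{-\alpha}\omega(f,r)$ are equivalent, with constants depending only on $n$ and $\alpha$.
\end{thm}

We shall need to truncate divergence-free fields. If $\dv v=0$ and $v^0=v-v(0)$, the antisymmetric matrix
\[ N_{ij}(x)=\int_0^1s^{n-2}\big(v_i^0(sx)x_j-v_j^0(sx)x_i\big)\dd s \]
satisfies $\partial_jN_{ij}=v_i^0$. Fix $\chi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $(T_Rv)_i=\partial_j(\chi_0(x/R)N_{ij})$. This field is divergence-free, is supported in $B_{2R}$, and equals $v^0$ on $B_R$. The product rule gives $[T_Rv]_{C^\gamma}\le C[v]_{C^\gamma}$.

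\begin{prop}\label{p:approx}
Suppose that all smooth solutions with regular drifts obeying $[b(t)]_\beta\le2g(t)$ satisfy $\omega(u(t),\rho)\le m(t,\rho)[u_0]_{C^\gamma}$, where $m(t,\rho)\le C\max\{\rho^{\gamma/2},\rho^\gamma\}$. Then for every locally integrable divergence-free $b$ with $[b(t)]_\beta\le g(t)$ and every divergence-free $u_0\in C^\gamma$, there is a weak solution with $\omega(u(t),\rho)\le Cm(t,\rho)[u_0]_{C^\gamma}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:approx}]
The drifts $b^k=b_{1/k}-b_k+b_k(0,t)$ are regular and satisfy $[b^k]_\beta\le2g$. They tend to $b$ in $L^1_{loc}$, since $|\nabla b_k|\le Ck^{\beta-1}g$. Let $u^k$ be the smooth solution with drift $b^k$ and datum $T_ku_0$.

The fields $u^k-u^k(0,t)$ are equicontinuous in $x$ and bounded by $C\la x\ra^\gamma$. By the equation, their pairings with divergence-free test fields are equicontinuous in $t$, and so converge for all $t$ along a subsequence. Two limit points at a given time then differ by a curl-free and divergence-free field of sublinear growth that vanishes at $0$. Hence they coincide. The subsequence therefore converges locally uniformly in $x$ for every $t$, and the limit has the required properties.
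\end{proof}

\section{Evolution of the oscillation across scales}\label{s:upper}

In this section $u$ is a smooth solution with a regular drift satisfying $[b(t)]_\beta\le g(t)$. For $q\ge1$ let
\[ \Pe_q(t,r)=r^{1+\beta-2/q}\|g\|_{L^q(t-r^2,t)}, \]
and define $\mu^q_\eps$ like $\mu_\eps$, with $\Pe_q$ in place of $\Pe$. For admissible $q$, H\"older's inequality gives $\Pe_1\le\Pe\le\Pe_q$, and the three coincide if $\beta>0$. The following estimate holds for every $g$.

\begin{thm}\label{t:modulus}
Let $q$ be admissible and $\eta>0$. There are $\eps,C>0$, depending only on $n,\beta,q,\eta$, such that for all $t\in(0,T]$ and $\rho>0$, with $R=\max\{\rho,\sqrt t\}$,
\begin{equation}\label{e:modulus}
\frac{\omega(u(t),\rho)}\rho\le C\Big(\frac R\rho\Big)^\eta\exp\Big(\frac{n+2}2\,\mu^q_\eps(t,\rho)\Big)\frac{\omega(u_0,R)}R .
\end{equation}
\end{thm}

We first estimate the pressure, and then treat a single good scale. Write $\|f\|_{(k)}=\|\la y\ra^kf\|$.

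\begin{lemma}[\bf The pressure term]\label{l:pressure}
Let $0\le k<n/2+2$. If the moments of $F$ of orders $0$ and $1$ vanish, then $\|\nabla^2\Delta^{-1}F\|_{(k)}\le C\|F\|_{(n+3)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:pressure}]
Let $\|F\|_{(n+3)}=1$, so that $\int\la y\ra^2|F|\le C$. On $B_1$ we use the $L^2$ boundedness of $\nabla^2\Delta^{-1}$. On a shell $\{R\le|y|\le2R\}$ with $R\ge1$, the part of $F$ outside $B_{R/2}$ contributes at most $CR^{-n-3}$ in $L^2$. The part inside $B_{R/2}$ has moments of orders $0$ and $1$ of size $O(R^{-2})$ and $O(R^{-1})$. By Taylor expansion of the kernel, it contributes at most $CR^{-n-2}$ pointwise. The $L^2$ norm on the shell is thus $O(R^{-n/2-2})$, and we sum over dyadic $R$.
\end{proof}

\begin{lemma}[\bf A good scale]\label{l:good}
Let $q$ be admissible, let $I=[s_0,s_1]$ have length at most $1$, and suppose that $\|g\|_{L^q(I)}\le\eps$. Put $\Omega=\sup_{s\in I}\omega(u(s),1)$. There is $C_0=C_0(n,\beta,q)$ with the following properties.
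\begin{enumerate}
\item[(i)] If $\eps$ is small, then $\Omega\le C_0\,\omega(u(s_0),1)$.
\item[(ii)] If $I=[0,1]$, $0<\theta\le1/2$, and $\eps$ is small depending also on $\theta$, then $\omega(u(s),\theta)\le C_0\theta\,\Omega$ for $s\in[3/4,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:good}]
Let $X(s,z)$ be the flow of $b_1$ with $X(s_0,z)=z$. It preserves volume, and for small $\eps$ it is bi-Lipschitz with constant $2$. Fix $z$ and use the coordinate $y=x-X(s,z)$. The system keeps its form, with a drift that we still call $b$, and now $b_1(0,s)=0$.

Let $\varphi=ce^{-\la y\ra}$ have integral one, and write $f^\circ=f-\int\varphi f$. Fix $k$ with $n/2+1+\beta'<k<n/2+2$. Since $\|u^\circ\|_{L^2(B_1(y))}\le C\la y\ra\Omega$, we have $\|u^\circ\|_{(\beta'-k)}\le C\Omega$. Put
\[ D(s)=\|\nabla u(s)\|_{(-k)},\qquad \DD=\sup_z\|D\|_{L^2(I)}<\infty . \]

Let $h$ be an $\HH^\infty$ solution of the heat equation in the coordinates $(y,s)$, for $s\in[s',s_1]\subset I$. Assume that $|\nabla h|+|\nabla^2h|\le M\Omega$ with $M\ge1$. Set $w=u-h$ and $e=\int\varphi|w^\circ|^2$. We test $w_s-\Delta w=-\PP(b\cdot\nabla u)$ with $\varphi w^\circ$ and integrate by parts:
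\begin{gather*}
\frac12e'+\int\varphi|\nabla w|^2=\frac12\int|w^\circ|^2\Delta\varphi+\int b_ju_i^\circ Z_{ij},\\
Z_{ij}=\frac12u_i^\circ\partial_j\varphi-\partial_j(\varphi h_i^\circ)-\partial_i\partial_j\Delta^{-1}(w^\circ\cdot\nabla\varphi).
\end{gather*}
We have $w^\circ\cdot\nabla\varphi=\dv(\varphi w^\circ)$ and $\int\varphi w^\circ=0$. Hence Lemma~\ref{l:pressure} applies to this function and to its derivatives, and
\[ \|Z\|_{(k)}\le CM\Omega,\qquad\|\nabla Z\|_{(k)}\le CM(\Omega+D). \]
By the Cauchy--Schwarz inequality, $\|\la y\ra^{\beta'}u^\circ Z\|_{L^1}\le CM\Omega^2$ and $\|\nabla(u^\circ Z)\|_{L^1}\le CM\Omega(\Omega+D)$. Lemma~\ref{l:split} now gives
\[ \Big|\int b_ju_i^\circ Z_{ij}\Big|\le CMg\,\Omega^{2-\sigma}(\Omega+D)^\sigma . \]
Since $1/q+\sigma/2=1$ and $|\Delta\varphi|\le C\varphi$, the inequalities of H\"older and Gronwall yield
\begin{equation}\label{e:energy}
e(s)+\int_{s'}^s\!\!\int\varphi|\nabla w|^2\le Ce(s')+CM\eps(\Omega^2+\DD^2).
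\end{equation}

To prove (i), take $h=0$, $M=1$ and $s'=s_0$. Then $e(s_0)\le C\omega(u(s_0),1)^2$ and $\Omega^2\le C\sup_{z,s}e(s)$. Restricting the integral below to those $z'$ with $|x-X(s,z')|<1$, we see that
\[ \la x-X(s,z)\ra^{-2k}\le C\int\varphi(x-X(s,z'))\la z-z'\ra^{-2k}\dd z' . \]
Therefore $\DD^2\le C\sup_z\int_I\int\varphi|\nabla u|^2$. Taking suprema in \eqref{e:energy} and absorbing the last term, we obtain $\Omega+\DD\le C\omega(u(s_0),1)$. This proves (i), and also $\DD\le C\Omega$.

To prove (ii), fix $z$ and choose $s'\in[0,1/2]$ with $D(s')\le C\Omega$. For $\lambda\in(0,1)$ take $h(s)=e^{(s-s')\Delta}\kappa_\lambda*u(s')$, so that $M=C_\lambda$. Then
\[ e(s')\le C\lambda^2\int\varphi|\nabla u(s')|^2\le C\lambda^2\Omega^2 . \]
For $s\ge3/4$ we have $|\nabla h(s)|\le C\Omega$, with $C$ independent of $\lambda$. By \eqref{e:energy}, the mean oscillation of $u(s)$ on $B_\theta(X(s,z))$ is at most
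\[ C\theta\Omega+C\theta^{-n/2}\big(\lambda+(C_\lambda\eps)^{1/2}\big)\Omega . \]
Choose first $\lambda$ and then $\eps$ small. Since $X(s,\cdot)$ is onto, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:modulus}]
Fix $\theta\le1/2$ with $C_0\le\theta^{-\eta}$, and take $\eps$ from Lemma~\ref{l:good}. In this proof $r$ is called good if $\Pe_q(t,r)\le\eps$. The good scales form a closed set, and we may assume that $\mu^q_\eps(t,\rho)<\infty$. Put
\[ W(r)=r^{-1}\sup\{\omega(u(s),r):\ \max\{0,t-r^2\}\le s\le t\}. \]
By \eqref{e:osc} and the rescaled Lemma~\ref{l:good}(ii),
\begin{align}
W(r')&\le(r/r')^{(n+2)/2}W(r)&&\text{if }r'\le r,\label{e:badstep}\\
W(\theta r)&\le\theta^{-\eta}W(r)&&\text{if $r\le\sqrt t$ is good.}\label{e:goodstep}
\end{align}
Let $r_0$ be the smallest good scale in $[R,\infty)$. Lemma~\ref{l:good}(i) and \eqref{e:osc} give $W(r_0)\le C\omega(u_0,R)/R$. We pass from $r_0$ to $R$ by \eqref{e:badstep}.

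If $\rho<R$, we continue downwards by alternating two moves. We use \eqref{e:badstep} until we reach a good scale $r$, or reach $\rho$. From the good scale we pass to $\theta r$ by \eqref{e:goodstep}. If $\theta r<\rho$, we pass instead to $\rho$, at a cost of at most $\theta^{-(n+2)/2}$.

Apart from that last step, \eqref{e:badstep} is used only across disjoint intervals of scales that are not good. These uses cost at most the exponential factor in \eqref{e:modulus}. The uses of \eqref{e:goodstep} cost at most $(R/\rho)^\eta$.
\end{proof}

It remains to compare $\Pe_q$ with $\Pe$. Put $A(y)=e^{-(1+\beta)y}g(T-e^{-2y})$. For admissible $q$, a change of variables gives
\begin{equation}\label{e:conv}
\Pe_q(T,e^{-x})^q=2\int_x^\infty A(y)^qe^{-q\nu(y-x)}\dd y .
\end{equation}
If $g$ is nondecreasing, both P\'eclet numbers are nondecreasing in $t$. Moreover $g$ is bounded on $(0,T/2)$, so $\mu_\eps$ and $\mu_\eps^q$ are bounded for $t\le T/2$. For such $g$, condition \eqref{e:density} for either counting function therefore only needs to be checked at $t=T$.

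\begin{lemma}[\bf Counting the bad scales]\label{l:count}
Let $g$ be as in Theorem~\ref{t:main}, and let $\delta(g)<d<1$. There is an admissible $q$ such that \eqref{e:density} holds with $\mu^q_\eps$ in place of $\mu_\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:count}]
For $\beta>0$ there is nothing to prove. If $g\in L^{p_*,\infty}$, then $\Pe_{q'}$ is bounded for $q<q'<p_*$. Interpolation gives $\Pe_q\le C\Pe_1^{\,\vartheta}$ for some $\vartheta>0$, which suffices.

Let $\beta\le0$ and let $g$ be nondecreasing. Fix $d_0\in(\delta(g),d)$, and then $c\in(d_0,1)$ so close to $1$ that
\[ d_0+\Big(\frac1c-1\Big)\frac{d_0}{c-d_0}\le d . \]
Choose an admissible $q$ with $\nu>c$. Given $\eps$, the set $E=\{x:\Pe(T,e^{-x})>\eps\}$ satisfies $|E\cap(-\infty,y]|\le d_0y^++M_0$ for some $M_0$ and all $y$.

By monotonicity, $\Pe(T,e^{-x})\ge e^{x-y}A(y)$ for $y\ge x$. We apply this at points of $[x,y]\setminus E$ approaching the supremum of that set, and obtain
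\[ A(y)\le\eps\,e^{|E\cap[x,y]|}\qquad\text{for }x\notin E,\ y\ge x. \]
For a set $F\subset\R$ let $F^*=\{x:|F\cap[x,y]|>c(y-x)\text{ for some }y>x\}$. By \eqref{e:conv}, $\Pe_q(T,e^{-x})\le C\eps$ for $x\notin E\cup E^*$, with $C$ independent of $\eps$.

Let $X\ge0$. If $x\in E^*$ and $x\le X$, the corresponding $y$ is at most $Y=(X+M_0)/(c-d_0)$. Thus $x\in F^*$, where $F=E\cap(-\infty,Y]$. The rising sun lemma of F.~Riesz gives $|F^*|\le|F|/c$, and $F^*$ contains almost every point of $F$. Hence
\[ |(E\cup E^*)\cap(-\infty,X]|\le d_0X+M_0+\Big(\frac1c-1\Big)(d_0Y+M_0)\le dX+M \]
with $M$ independent of $X$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Choose $d>\delta(g)$ such that $\eta=1-\alpha-\frac{n+2}2d>0$. Apply Lemma~\ref{l:count} and Theorem~\ref{t:modulus} to the function $2Kg$. For smooth solutions we obtain
\[ \omega(u(t),\rho)\le C\rho\,(R/\rho)^{1-\alpha}R^{\gamma-1}[u_0]_{C^\gamma}
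\le C\min\{\rho^\gamma,\ \rho^\alpha t^{-(\alpha-\gamma)/2}\}[u_0]_{C^\gamma}. \]
Proposition~\ref{p:approx} and Theorem~\ref{t:camp} complete the proof.
\end{proof}

\begin{remark}\label{r:lorentz}
Let $g^*$ be the decreasing rearrangement of $g$. Then $\Pe_q(t,r)^q\le r^{2q/p_*-2}\int_0^{r^2}(g^*)^q$. For $q<p_*\le s<\infty$, Hardy's inequality gives $\int_0^\infty\Pe_q(t,r)^s\dd r/r\le C\|g\|_{L^{p_*,s}}^s$. Hence $\mu_\eps\le\mu^q_\eps\le C\eps^{-s}\|g\|^s_{L^{p_*,s}}$ for admissible $q$. So $\delta(g)=0$, and \eqref{e:modulus} with $\eta=1-\alpha$ gives the constant stated in the introduction.
\end{remark}

\section{Concentration of energy}\label{s:control}

We now show that \eqref{e:badstep} is sharp up to a constant independent of $r/r'$. We treat the inviscid system first, and then restore the viscosity and the constraint on the drift.

Let $B=B_{10}(0)$, $D_1=\overline{B_1(0)}$ and $D_2=\overline{B_1(6e_1)}$. Let $\VV$ be the space of divergence-free fields in $C_c^\infty(B)$. For $a\in\VV$ put $L_av=\PP(a\cdot\nabla v)$. By the energy method, $L_a$ generates a group $e^{sL_a}$ of orthogonal maps of $\HH$ that preserves $\HH^\infty$. Let $G$ be the group generated by all these maps.

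We write $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$. A \emph{cell} is a field $\phi=\nabla^\perp H$ with $H\in C_c^\infty(\R^n)$, $\int H=0$ and $\|\phi\|=1$. Cells are orthogonal to all affine fields.

\begin{lemma}[\bf Transfer between cells]\label{l:transfer}
Let $v\in\HH$ and $h_v(\psi)=\sup_{S\in G}\la Sv,\psi\ra$. If $\phi_1$ and $\phi_2$ are cells supported in $D_1$ and $D_2$ respectively, then $h_v(\phi_1)=h_v(\phi_2)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:transfer}]
The closed convex hull $\mathcal K$ of $Gv$ is weakly compact and invariant under $G$. For $t\in(0,\pi/2)$ let $\psi^t=\psi_1+\psi_2$, where $\psi_1=\phi_1\cos t$ and $\psi_2=\phi_2\sin t$. Among the maximizers of $\la\cdot,\psi^t\ra$ on $\mathcal K$, let $u$ be the unique one of least norm. We shall prove that
\begin{equation}\label{e:balance}
\la u,\psi_1\ra\|\psi_2\|^2=\|\psi_1\|^2\la u,\psi_2\ra .
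\end{equation}
This says that $\la u,\partial_t\psi^t\ra=0$. It implies $h_v(\psi^{t'})\ge\la u,\psi^{t'}\ra=h_v(\psi^t)\cos(t'-t)$ for all $t'$. The Lipschitz function $t\mapsto h_v(\psi^t)$ then has derivative zero almost everywhere, which proves the lemma.

\emph{Step 1: the maximizer away from the cells.}
Let $a\in\VV$ be supported in the connected open set $O=B\setminus(D_1\cup D_2)$. Then $e^{sL_a}$ fixes $\psi^t$, and by uniqueness it fixes $u$. Hence the distribution $a\cdot\nabla u$ is curl-free.

Near any point of $O$, the field $a$ can be any divergence-free affine field. Constant fields show that the antisymmetric part of $\nabla u=(\partial_ju_i)$ is constant in $O$. Linear fields then show that $(\nabla u)M$ is symmetric for every traceless matrix $M$. Equivalently, $J\nabla u$ is a multiple of the identity for every antisymmetric $J$. If $n\ge3$, matrices $J$ of rank two give $\nabla u=0$. If $n=2$, we find that $\nabla u$ is antisymmetric.

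Thus $u$ agrees in $O$ with an affine field $U$, which is constant if $n\ge3$ and a rigid motion if $n=2$. In both cases $a\cdot\nabla U$ is the gradient of a compactly supported function for every $a\in\VV$. The fields $u_i=(u-U)\mathbf 1_{D_i}$, $i=1,2$, belong to $\HH$, and $\la u_i,\psi_i\ra=\la u,\psi_i\ra$. The remainder $u_*=u-u_1-u_2$ equals $U$ in $B$. It is therefore orthogonal to $L_a\HH^\infty$ for all $a\in\VV$, and so is fixed by $G$.

\emph{Step 2: moving the second cell.}
For $|z|<1$ write $f^z=f(\cdot-z)$. Choose $c\in\VV$ equal to $0$ near $D_1$ and to $z$ on $B_3(6e_1)$. The map $e^{-L_c}$ fixes the elements of $\HH$ supported in $D_1$, and translates those supported in $D_2$ by $z$. This is clear for smooth fields, and follows in general by mollification. Hence $\tilde u=u_*+u_1+u_2^z$ maximizes the pairing with $\tilde\psi=\psi_1+\psi_2^z$ on $\mathcal K$.

For $a,a'\in\VV$,
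\[ e^{sL_a}e^{sL_{a'}}e^{-sL_a}e^{-sL_{a'}}\tilde\psi=\tilde\psi+s^2[L_a,L_{a'}]\tilde\psi+O(s^3)\quad\text{in }L^2. \]
Using maximality with both signs of $a$, we get
\begin{equation}\label{e:bracket}
\la\tilde u,[L_a,L_{a'}]\tilde\psi\ra=0 .
\end{equation}

\emph{Step 3: the interaction through the pressure.}
Let $a,a'\in\VV$ be supported in $B_2(0)$ and $B_2(6e_1)$ respectively. Write $f(a,w)=\dv(a\cdot\nabla w)$, and let $\Gamma$ be the fundamental solution of $\Delta$. On $\supp a$ we have $L_{a'^z}\tilde\psi=-\nabla\Gamma*f(a',\psi_2)^z$. Therefore
\[ \la\tilde u,L_aL_{a'^z}\tilde\psi\ra=-\la f(a,u_1),\Gamma*f(a',\psi_2)^z\ra, \]
and there is a similar formula for the opposite order. So \eqref{e:bracket}, applied to $a$ and $a'^z$, says that the distribution
\[ \mathcal R=f(a,u_1)\otimes f(a',\psi_2)-f(a,\psi_1)\otimes f(a',u_2), \]
supported in $D_1\times D_2$, annihilates $\Gamma(x-y-z)$ for $|z|<1$.

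Let $F$ be the image of $\mathcal R$ under $(x,y)\mapsto x-y$. It is supported in $\overline{B_2(-6e_1)}$. Outside this ball $\Gamma*F$ is harmonic, and it vanishes on $B_1(0)$. Hence $\Gamma*F$ has compact support, and $F=\Delta(\Gamma*F)$ annihilates every entire harmonic function. We use $e^{\zeta\cdot x}$ with $\zeta=e_1+ie_2$, and obtain
\begin{equation}\label{e:null}
\Theta(u_1)\Theta'(\psi_2)=\Theta(\psi_1)\Theta'(u_2),
\end{equation}
where $\Theta(w)=\int(\zeta\cdot a)(\zeta\cdot w)e^{\zeta\cdot x}\dd x$ and $\Theta'(w)=\int(\zeta\cdot a')(\zeta\cdot w)e^{-\zeta\cdot x}\dd x$.

By bilinearity, $a$ and $a'$ may be complex. We have $\zeta\cdot\nabla^\perp H=i(\partial_1+i\partial_2)H$. Solving for $H$ by the Cauchy transform in $(x_1,x_2)$ and cutting $H$ off, we can arrange that
\[ \zeta\cdot a=e^{-\zeta\cdot x}\,\overline{\zeta\cdot\psi_1}\ \text{ on }D_1,\qquad
\zeta\cdot a'=e^{\zeta\cdot x}\,\overline{\zeta\cdot\psi_2}\ \text{ on }D_2 . \]
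Since $\psi_i$ takes values in the span of $e_1,e_2$, we have $\operatorname{Re}\big((\zeta\cdot w)\overline{\zeta\cdot\psi_i}\big)=w\cdot\psi_i$ for real $w$. The real part of \eqref{e:null} is then \eqref{e:balance}.
\end{proof}

Next we realize the elements of $G$ by the viscous equation. When $\beta<0$ we want to do so with a drift that oscillates at a small scale $\ell$, because this makes $[b]_\beta$ small.

A \emph{control} is a piecewise constant map $\mathcal A:[0,1]\to\VV$ with finitely many pieces. To \emph{run} it on a time interval $I$ means to solve \eqref{e:main} on $I$ with the regular drift $\varsigma'(t)\mathcal A(\varsigma(t))$. Here $\varsigma$ is any absolutely continuous nondecreasing map of $I$ onto $[0,1]$.

\begin{lemma}[\bf Oscillating controls]\label{l:simulate}
Let $U_0\in\HH^\infty$, $U_1\in GU_0$ and $\eta>0$. There are $K,\tau>0$ such that for every $\ell\in(0,1]$ there is a control with
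\[ \|\mathcal A(s)\|_\infty\le K,\qquad[\mathcal A(s)]_\beta\le K\ell^{-\beta}, \]
which, run in any way on an interval of length at most $\tau\ell^2$, takes $U_0$ to within $\eta$ of $U_1$ in $L^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:simulate}]
For arbitrary $U_0,U_1\in\HH^\infty$, let $d(U_0,U_1)$ be the infimum of the $\eta$ for which the conclusion holds. The zero control gives $d(U_0,U_1)\le\|U_0-U_1\|$. Concatenation of controls and \eqref{e:stab} give the triangle inequality. So it suffices to show that $d(U_0,e^{-L_a}U_0)=0$ for $a\in\VV$.

If $\beta\ge0$, take $\mathcal A=a$ and apply \eqref{e:stab} to $e^{-\varsigma(t)L_a}U_0$. The error is $O(\tau)$. From now on let $\beta<0$.

Let $(r,\vartheta)$ be polar coordinates in a coordinate plane, about any center, and let $x'$ denote the remaining variables. A \emph{ring} is a field $a=\varrho(r,x')\partial_\vartheta\in\VV$ that vanishes near $r=0$. The derivative $\partial_\vartheta$ will always act on Cartesian components. To each ring we associate an operator $E_a$ on $\HH^\infty$. For $n\ge3$ it is $E_a=L_a$. For $n=2$ it is
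\[ E_aU=\PP\big(a\cdot\nabla(z_Ue_\vartheta)\big),\qquad\text{where }\ \partial_\vartheta z_U=e_\vartheta\cdot\partial_\vartheta U,\quad\oint z_U\dd\vartheta=0 . \]
The function $z_U$ exists because $\oint e_\vartheta\cdot\partial_\vartheta U\dd\vartheta=\oint e_r\cdot U\dd\vartheta=0$.

\emph{Step 1: one ring.} We claim that for a ring $a$ and a smooth path $U:[0,1]\to\HH^\infty$,
\begin{equation}\label{e:ring}
d(U(0),U(1))\le\int_0^1\|\partial_sU+E_aU\|\dd s .
\end{equation}
Fix a small $\lambda>0$. For small $\ell$ we construct $\mathcal A\in\VV$ and a path $U^\ell$ in $\HH^\infty$ such that $\|\Delta U^\ell\|\le C_\lambda\ell^{-2}$ and
\begin{equation}\label{e:corrector}
\|U^\ell-U\|+\|\partial_s(U^\ell-U)\|+\|L_{\mathcal A}U^\ell-E_aU\|\le C\lambda^{1/2}+C_\lambda\ell .
\end{equation}

Suppose first that $n\ge3$, and let $x_3$ be one of the variables $x'$. Let $f$ be smooth and $\mathbb Z^2$-periodic, of mean zero, and equal to $1$ outside the discs $B_\lambda(m)$, $m\in\mathbb Z^2$. Put $\mathcal A=f(r/\ell,x_3/\ell)\,a$. Let $F:\R^2\to\R^2$ be smooth with $|\nabla F|\le C$, constant on each of these discs, and equal to the identity outside the doubled discs, each of which it maps into itself. Let $\Phi:\R^n\to\R^n$ replace $(r,x_3)$ by $\ell F(r/\ell,x_3/\ell)$ in those tubes $\{(r,x_3)\in\ell B_{2\lambda}(m)\}$ that meet $\supp a$, and let it be the identity elsewhere. For small $\ell$ these tubes stay away from $r=0$. Set
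\[ U^\ell=\operatorname{adj}(\nabla\Phi)\,U\circ\Phi . \]
This field is divergence-free by Piola's identity. Where $\mathcal A\ne a$, the rank of $\nabla\Phi$ is at most $n-2$, so $U^\ell=0$ there. Hence $\mathcal A\cdot\nabla U^\ell=a\cdot\nabla U^\ell$. The map $\Phi$ commutes with rotations in $\vartheta$, so $\nabla\Phi$ and $a\cdot\nabla(\nabla\Phi)$ are bounded independently of $\lambda$ and $\ell$. The tubes fill a fraction $O(\lambda^2)$ of any unit ball, and the local suprema of $U$ and its derivatives are square integrable. This proves \eqref{e:corrector}. The bound on $\Delta U^\ell$ follows from $|\nabla^j\Phi|\le C_\lambda\ell^{1-j}$ for $1\le j\le3$.

Now let $n=2$. Take smooth $1$-periodic functions $f,\chi$ of mean zero, with $f=1$ outside $[-\lambda,\lambda]+\mathbb Z$, with $\chi=1$ on that set, and with $\|\chi\|_{L^2(0,1)}\le C\lambda^{1/2}$. Let $X'=\chi$, and let $\tilde z$ be $z_U$ times a cutoff in $C_c^\infty(\{r>0\})$ that equals $1$ near $\supp a$. Set
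\[ \mathcal A=f(r/\ell)\,a,\qquad U^\ell=U-\nabla^\perp\big(\ell X(r/\ell)\tilde z\big). \]
Since $f\chi=f+\chi-1$,
\[ \mathcal A\cdot\nabla U^\ell=f(r/\ell)\,a\cdot\nabla(U-z_Ue_\vartheta)+(1-\chi(r/\ell))\,a\cdot\nabla(z_Ue_\vartheta)+O_\lambda(\ell). \]
By the definition of $z_U$, the field $a\cdot\nabla(U-z_Ue_\vartheta)$ is parallel to $e_r$. As $f$ has a periodic primitive, the first term is a gradient up to $O_\lambda(\ell)$. This proves \eqref{e:corrector}, and the bound on $\Delta U^\ell$ is clear.

In both cases $\|\mathcal A\|_\infty\le C_\lambda$. Since $f$ has mean zero, we can also integrate by parts once. For $\xi\in C_c^\infty(B_R(x))$ this gives
\[ \Big|\int\mathcal A\,\xi\Big|\le C_\lambda\min\{1,\ell/R\}R^{n+1}\|\nabla\xi\|_\infty , \]
and so $[\mathcal A]_\beta\le C_\lambda\ell^{-\beta}$.

Apply \eqref{e:stab} to $U^\ell(\varsigma(t))$. The final error exceeds the integral in \eqref{e:ring} by at most $C\lambda^{1/2}+C_\lambda(\ell+\tau)$. We make this small by choosing $\lambda$, then $\ell_0$ and $\tau$, and taking $\ell\le\ell_0$. For $\ell>\ell_0$ we use the control built for $\ell_0$, after replacing $\tau$ by $\tau\ell_0^2$. This proves \eqref{e:ring}.

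\emph{Step 2: sums of rings.} Let $a\in\VV$, $U(s)=e^{-sL_a}U_0$ and $\eta>0$. We claim that there are rings $a_1,\dots,a_m$ with
\begin{equation}\label{e:sum}
\sup_{0\le s\le1}\Big\|L_aU(s)-\sum_iE_{a_i}U(s)\Big\|\le\eta .
\end{equation}
By the Poincar\'e lemma with compact supports, $a$ is a finite sum of fields $\nabla^\perp H$, $H\in C_c^\infty(B)$, taken in the various coordinate planes. Keeping $U$ fixed, we treat one summand. Let $k$ be a mollifier that depends only on $(r,x')$, and only on $x'$ near $r=0$. For small $\eps$ and $y\in\supp H$, the field $a_{\eps,y}=\nabla^\perp k_\eps(\cdot-y)$ is a ring. Moreover $\int H(y)a_{\eps,y}\dd y\to\nabla^\perp H$ uniformly as $\eps\to0$. For $n\ge3$, Riemann sums give \eqref{e:sum}.

For $n=2$ we use Riemann sums for $4\int H(y)E_{a_{\eps,y}}U\dd y$. We must show that $\PP N_\eps\to0$ in $L^2$, uniformly in $s$, where
\[ N_\eps=\int H(y)\,a_{\eps,y}\cdot\nabla(4z_Ue_\vartheta-U)\dd y \]
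and the polar coordinates are centered at $y$. For a ring $\varrho\,\partial_\vartheta$ and a smooth divergence-free field $V$,
\begin{equation}\label{e:circle}
\int V\cdot\varrho\,\partial_\vartheta(4z_Ue_\vartheta-U)=\int\varrho\,(U\cdot\partial_\vartheta V-4z_U\partial_\vartheta z_V).
\end{equation}
In complex notation, a divergence-free affine field has the form $U=c+ic'x+c_U\bar x$ with $c'$ real, and then $z_U=\frac r2\operatorname{Im}(c_Ue^{-2i\vartheta})$. For two such fields, $U\cdot\partial_\vartheta V$ and $4z_U\partial_\vartheta z_V$ both have circular mean $-r^2\operatorname{Im}(c_U\bar c_V)$. For general $U$ and $V$, the bracket on the right of \eqref{e:circle} therefore has circular mean $O(r^3)$. For $a_{\eps,y}$ we have $\varrho=O(\eps^{-4})$ on a set of area $O(\eps^2)$, so $\la N_\eps,V\ra=O(\eps)$.

On the other hand, $(U(y+\eps w)-U(y))/\eps$ is smooth up to $\eps=0$. The substitution $y=x-\eps w$ then shows that $\eps N_\eps(x)$ is smooth in $(\eps,x,s)$ up to $\eps=0$, with compact support in $x$. By the weak estimate, its Taylor coefficients of orders $0$ and $1$ in $\eps$ are annihilated by $\PP$. Hence $\|\PP N_\eps\|=O(\eps)$, which proves \eqref{e:sum}.

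\emph{Step 3: switching.} Let $N$ be large and $s\in\{0,1/N,\dots,1-1/N\}$. Consider the polygonal path with vertices $U(s)-N^{-1}\sum_{i\le j}E_{a_i}U(s)$, $0\le j\le m$. On its $j$th edge, \eqref{e:ring} with the ring $a_j/N$ gives an error $O(N^{-2})$. By \eqref{e:sum}, the last vertex is within $\eta/N+O(N^{-2})$ of $U(s+1/N)$. Summing, we get $d(U(0),U(1))\le\eta+O(1/N)$. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

We combine the two lemmas. A \emph{$\lambda$-band} is a field in $\HH^\infty$ with Fourier support in $\{\lambda/4\le|\xi|\le\lambda\}$. Let $P_\lambda=m(D/\lambda)$, where $m$ is smooth, radial, supported in $\{1/4\le|\xi|\le1\}$, and $\sum_{j\in\mathbb Z}m(2^{-j}\xi)=1$ for $\xi\ne0$.

\begin{lemma}[\bf A bad scale]\label{l:step}
There is $c_0=c_0(n)>0$ such that for every large $\Lambda$ there are $K_0>0$ and $\tau_0\in(0,\Lambda^{-2}]$ with the following property. Suppose that
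\[ 0<\ell\le1,\qquad|I|\le\tau_0\ell^2,\qquad\ell^\beta\int_Ig\ge K_0, \]
and let $v$ be a $\lambda$-band with $\lambda\le1$. Then there are $\lambda'\le\Lambda$ and a regular drift on $I$ with $[b(t)]_\beta\le g(t)$, whose solution operator $\Sol$ over $I$ satisfies
\[ \|\nabla P_{\lambda'}\Sol v\|_\infty\ge c_0\Lambda^{(n+2)/2}\|\nabla v\|_\infty . \]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:step}]
Normalize $\|\nabla v\|_\infty=1$. Since $v$ is a band and $\Delta v=\dv(\nabla v+\nabla v^T)$, we have $\|\nabla v+\nabla v^T\|_\infty\ge c$. After a rigid motion and a change of sign, $\partial_1v_1(0)\ge c$. By Bernstein's inequality, $\tilde v=T_{10}v$ belongs to a set
\[ \mathcal Y=\{Y:\ \dv Y=0,\ \supp Y\subset\overline{B_{20}},\ \|Y\|_{C^j}\le C_j\text{ for all }j,\ \partial_1Y_1(0)\ge c\} \]
that depends only on $n$ and is compact in $L^2$.

Fix a cell $\phi$, supported in $D_1$, that is a nonzero multiple of $x_2e_1$ near $0$. For $\theta\le1$ let $\phi^\theta=\theta^{-n/2}\phi((x-6e_1)/\theta)$. Lemma~\ref{l:transfer} gives $h_Y(\phi)=h_Y(\phi^\theta)=h_Y(-\phi)$.

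This number is positive for $Y\in\mathcal Y$. Otherwise $\la SY,\phi\ra=0$ for all $S\in G$, and so $\la a\cdot\nabla Y,\phi\ra=0$ for all $a\in\VV$. Then $x_2\nabla Y_1$ is curl-free near $0$, which forces $\partial_1Y_1(0)=0$. Since $h_Y(\phi)$ is continuous in $Y$, there is $c_1=c_1(n)>0$ with
\[ h_Y(\phi^\theta)\ge8c_1\qquad\text{for all }Y\in\mathcal Y,\ 0<\theta\le1 . \]

Fix a small $\theta$. Take a finite $c_1$-net $\{Y^i\}$ in $\mathcal Y$, and $S_i\in G$ with $\la S_iY^i,\phi^\theta\ra\ge7c_1$. Apply Lemma~\ref{l:simulate} to the pairs $(Y^i,S_iY^i)$ with $\eta=c_1$, and let $K_0,\tau_0$ serve for all of them. Choose $i$ with $\|\tilde v-Y^i\|\le c_1$, and run the corresponding control with $\varsigma'=g/\int_Ig$. Then $[b(t)]_\beta\le g(t)$ and $\la\Sol\tilde v,\phi^\theta\ra\ge5c_1$.

We have $\nabla(v-\tilde v)=0$ on $B$ and $\|\nabla^3(v-\tilde v)\|_\infty\le C$. Hence $|\nabla e^{s\Delta}(v-\tilde v)|\le Cs$ on $B$. After decreasing $\tau_0$, \eqref{e:stab} gives
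\[ \|(\Sol-e^{|I|\Delta})(v-\tilde v)\|\le CK_0\tau_0\le c_1 . \]
Also $|\la e^{|I|\Delta}\tilde v,\phi^\theta\ra|\le C\theta^{n/2}\le c_1$. Thus $w=\Sol v-e^{|I|\Delta}v$ satisfies
\[ \la w,\phi^\theta\ra\ge3c_1,\qquad\|w\|\le2\|\tilde v\|+c_1\le C . \]

Choose $j_0=j_0(n)$ with $\|\phi-\sum_{|j|\le j_0}P_{2^j}\phi\|\le c_1/C$. Then $\la P_{\lambda'}w,\phi^\theta\ra\ge c(n)$ for some $\lambda'=2^j/\theta$ with $|j|\le j_0$. Since $\|\phi^\theta\|_{L^1}=C\theta^{n/2}$,
\[ \|\nabla P_{\lambda'}w\|_\infty\ge c\lambda'\|P_{\lambda'}w\|_\infty\ge c(n)\theta^{-(n+2)/2}. \]
We take $\theta=2^{j_0}/\Lambda$. For large $\Lambda$ we have $\lambda'>4$, so that $P_{\lambda'}w=P_{\lambda'}\Sol v$.
\end{proof}

\section{The case $\alpha>\alpha_*$}\label{s:lower}

Lemma~\ref{l:step} controls only one frequency band of the solution, and the other bands could interfere with the next step. We remove them by averaging over translations of the drift. Write $\beta^+=\max\{\beta,0\}$.

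\begin{prop}[\bf The cascade]\label{p:cascade}
Let $\alpha\in(0,1)$, $0<\chi<(n+2)/2$ and $\eps>0$. There are $\Lambda\ge2^{1/(1-\beta^+)}$, $K\ge1$ and $c\in(0,1)$ with the following property. Let $I_1,\dots,I_J$ be non-overlapping subintervals of $[t_0,t]\subset[0,T]$, listed in order. Suppose that $0<l_j\le s_j$, $s_{j+1}\le s_j/\Lambda$, and
\begin{equation}\label{e:schedule}
I_j\subset[t-s_j^2,t],\qquad|I_j|\le l_j^2,\qquad l_j^\beta\int_{I_j}g\ge\frac{\eps s_j}2 .
\end{equation}
Then for all $v\in\HH^\infty$ and $\lambda\le c/s_1$ there is a regular drift with $[b]_\beta\le Kg$, vanishing outside $\bigcup I_j$, such that the smooth solution with $u(t_0)=v$ satisfies
\[ [u(t)]_{C^\alpha}\ge c\,\Lambda^{\chi J}s_J^{1-\alpha}\,\|\nabla e^{(t-t_0)\Delta}P_\lambda v\|_\infty . \]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:cascade}]
Given a large $\Lambda$, take $K_0,\tau_0$ from Lemma~\ref{l:step}. Put $r_j=s_j/\sqrt{\tau_0}$ and $\ell_j=l_j/\sqrt{\tau_0}$. If $K\ge2K_0\eps^{-1}\tau_0^{(\beta-1)/2}$, then $\ell_j^\beta\int_{I_j}Kg\ge K_0r_j$. So Lemma~\ref{l:step}, rescaled to the length $r_j$, applies on $I_j$ to bands of frequency at most $1/r_j$. We take $c\le\sqrt{\tau_0}$, so that $\lambda\le1/r_1$.

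Let $H_0,\dots,H_J$ be the heat operators over the successive gaps in $[t_0,t]$. We choose $\Sol_j$ and $\lambda_j\le\Lambda/r_j$ one after another by Lemma~\ref{l:step}, which is possible because $\Lambda/r_j\le1/r_{j+1}$. This defines
\[ V=H_JP_{\lambda_J}\Sol_J\cdots H_1P_{\lambda_1}\Sol_1H_0P_\lambda v . \]
For $j\ge1$, the operator $H_j$ acts for a time at most $\tau_0r_j^2\le\lambda_j^{-2}$. It therefore reduces the sup norm of the gradient of a $\lambda_j$-band by at most a dimensional factor. Hence
\[ \|\nabla V\|_\infty\ge\big(c(n)\Lambda^{(n+2)/2}\big)^J\|\nabla e^{(t-t_0)\Delta}P_\lambda v\|_\infty . \]
Bernstein's inequality gives $\|\nabla V\|_\infty\le C(\Lambda/r_J)^{1-\alpha}[V]_{C^\alpha}$.

Each projection in $V$ is an integral of translations against a measure of total variation $C_1=C_1(n)$. Translations commute with the $H_j$, and they conjugate $\Sol_j$ to the solution operator of a translated drift. Thus $V$ is an integral, against a measure of total variation $C_1^{J+1}$, of translates of fields $u(t)$, each of which comes from a drift as in the statement. One of them satisfies $[u(t)]_{C^\alpha}\ge\frac12C_1^{-J-1}[V]_{C^\alpha}$. It remains to choose $\Lambda$ so large that $c(n)C_1^{-1}\Lambda^{(n+2)/2}\ge\Lambda^\chi$.
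\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Since $\alpha>\alpha_*$, there is $\chi\in(1,\frac{n+2}2)$ such that $d=(1-\alpha)/\chi<\delta(g)$. Note that $d<1$. Fix $\eps$ for which \eqref{e:density} fails, and take $\Lambda,K,c$ from Proposition~\ref{p:cascade}. Let $m=m(t;\rho,R)$ be the measure, with respect to $\dd r/r$, of the bad scales in $[\rho,R]$ at time $t$. We claim that
\begin{equation}\label{e:excess}
\sup\big\{m(t;\rho,R)-d\log(R/\rho):\ 0<t\le T,\ \rho\le R,\ R\ge\sqrt t\big\}=\infty .
\end{equation}
For $r\ge\sqrt t$, the function $\Pe(t,r)$ is a constant, possibly infinite, times $r^{\beta^+-1}$. So the bad scales in this range form an interval. If these intervals have unbounded logarithmic length, we take $[\rho,R]$ inside them and use $d<1$. Otherwise they contribute a bounded amount to $\mu_\eps$, and we take $R=\sqrt t$. This proves \eqref{e:excess}.

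Fix $t,\rho,R$ with $m>0$. Averaging over geometric progressions of ratio $\Lambda$, we find bad scales $s_1>\dots>s_J$ in $[\rho,R]$ with $s_{j+1}\le s_j/\Lambda$ and $J\ge m/\log\Lambda$. Choose $l_j\le s_j$ with
\[ \int_{t-l_j^2}^tg>G_j:=\eps s_jl_j^{-\beta}. \]
If $\beta\ge0$, we take $l_j=s_j$. If $\beta<0$, we replace $l_j$ by $\min_{i\le j}l_i$, which preserves the inequality. In both cases $G_{j+1}\le\Lambda^{\beta^+-1}G_j\le G_j/2$.

Let $I_j\subset[0,t)$ be an interval on which $s\mapsto\int_s^tg$ decreases from $G_j$ to $G_j/2$, with common endpoints when $G_{j+1}=G_j/2$. These intervals are ordered and satisfy \eqref{e:schedule}.

Fix a divergence-free $v_0\in C_c^\infty$ with $[v_0]_{C^\alpha}=1$. Its Fourier transform is analytic, so $P_1v_0\ne0$. Put $\lambda=c/R$ and $u_0=\lambda^{-\alpha}v_0(\lambda x)$. Then $[u_0]_{C^\alpha}=1$ and $t\lambda^2\le1$. Proposition~\ref{p:cascade} gives
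\[ [u(t)]_{C^\alpha}\ge c'e^{\chi m}(\rho/R)^{1-\alpha}=c'\exp\big(\chi(m-d\log(R/\rho))\big), \]
with $c'$ independent of $t,\rho,R$. By \eqref{e:excess}, this is unbounded.

Now let $g$ be nondecreasing. As observed before Lemma~\ref{l:count}, \eqref{e:density} then fails at $t=T$. Either all scales are bad at that time, or $\mu_\eps(T,R)<\infty$ for all $R$. In both cases $m(T;\rho,R)-d\log(R/\rho)$ is unbounded above as $\rho\to0$, for each fixed $R$.

Suppose that the drift has been defined up to a time $t_k<T$, with $u(t_k)\ne0$; we start from $t_0=0$. Choose $\lambda$ with $P_\lambda u(t_k)\ne0$, and put $R=\min\{c/\lambda,\sqrt{T-t_k}\}$. For suitable $\rho$, the construction above gives a regular drift on $[t_k,T]$ for which $[u(T)]_{C^\alpha}>k+1$. By continuity, the same inequality holds at some time $t_{k+1}\in((t_k+T)/2,T)$. We keep the drift up to $t_{k+1}$ and repeat. Then $t_k\to T$ and $[u(t_k)]_{C^\alpha}\to\infty$.
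\end{proof}

\begin{remark}
If $\beta\ge0$, the proof uses $l_j=s_j$. The same choice is possible if $g\in L^{p_*,\infty}$, after decreasing $\eps$, because then $\Pe\le C\Pe_1^{\,\vartheta}$. The drifts are then made of rescaled copies of finitely many fields in $\VV$, and they obey $[b(t)]_{M^\beta}\le K'g(t)$. In these cases Theorem~\ref{t:main} therefore also holds with the seminorm $M^\beta$ of \cite{SV} in place of $[\,\cdot\,]_\beta$.
\end{remark}

\begin{remark}\label{r:examples}
Let $[x_j,y_j]$ be disjoint intervals tending to infinity, with $e^{-2x_j}<T$. Let $g\ge0$ be the smallest nondecreasing function for which the function $A$ in \eqref{e:conv} equals $1$ on these intervals. Then $A\le1$, and $A$ decays exponentially in the gaps. Hence $\Pe(T,e^{-x})\ge1$ on the intervals, and $\Pe(T,e^{-x})\le\eps$ at distance more than $C_\eps$ from them. So $\delta(g)$ is the upper density of $\bigcup[x_j,y_j]$, which can be any number in $[0,1]$.
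\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:log}]
Fix an admissible $q$, and note that $g\in L^q$. Let $\tilde g$ be the nondecreasing rearrangement of $g$, and define $A$ from $\tilde g$. The number $\Pe_q(t,e^{-x})$ for $g$ is at most the number $\Pe_q(T,e^{-x})$ for $\tilde g$, which we call $Q(x)$.

Since $\tilde g(T-h)\le C/h$, the hypothesis gives $\int_0^\infty A^{p_*}(1+y)^{-1}\dd y<\infty$. By \eqref{e:conv} and Jensen's inequality, $\int_0^\infty Q^{p_*}(1+x)^{-1}\dd x<\infty$ as well. Hence $\{x>0:Q(x)>\eps\}$ has density zero for every $\eps$. Also $Q(x)\to0$ as $x\to-\infty$. Theorem~\ref{t:modulus}, applied to $2g$, now gives for every small $\eta>0$
\[ \omega(u(t),\rho)\le C_\eta\max\{1,\rho^{-\eta}\}\,\rho^{1-\eta}\max\{\rho,\sqrt t\}^{\gamma+\eta-1}[u_0]_{C^\gamma}. \]
The first assertion follows from Proposition~\ref{p:approx} and Theorem~\ref{t:camp}.

For the second, take $g$ as in Remark~\ref{r:examples} with $y_j=jx_j$. Choose $x_j$ so large that $w(s)\ge j^3\log s$ for $s\ge e^{(1+\beta)x_j}$. For every $K\ge1$,
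\[ \int_0^T\frac{(Kg)^{p_*}}{w(Kg)}\dd t\le C_K\sum_j\frac{1+\log j}{j^3}<\infty . \]
On the other hand $\delta(g)=1$, so Theorem~\ref{t:main}(b) applies to every $\alpha\in(0,1)$.
\end{proof}

\begin{remark}\label{r:pulses}
For $\beta<0$ there is an integrable $g$ with $\delta(g)=0$ for which no exponent $\alpha\in(0,1)$ is propagated. For large $m$ let
\[ \rho_m=e^{-m^2},\qquad h_m=\rho_me^{(2m-1)/\beta},\qquad J_m=[T-\rho_m^2,\ T-\rho_m^2+h_m^2]. \]
Let $g=\rho_m^{1-\beta}h_m^{-2}$ on $J_m$, and $g=0$ elsewhere. Then $h_m^\beta\int_{J_m}g=\rho_{m-1}$.

To compute the density, let $T-\rho_m^2\le t<T-\rho_{m+1}^2$. A pulse $J_i$ with $i<m$ lies at distance at least $\rho_i^2/4$ from $t$. Together these pulses contribute at most $Cr^{-1}\max\{\rho_i:\rho_i\le2r\}$ to $\Pe(t,r)$, and the same bound covers all the pulses when $t=T$. The pulse $J_m$ contributes at most $\min\{\rho_{m-1}/r,\ \rho_m^{1-\beta}h_m^{-2}r^{1+\beta}\}$. A bad scale thus satisfies $|\log r+i^2|\le C_\eps$ for some $i$, or $|\log r+m^2|\le C_\eps m$. Hence $\mu_\eps(t,\rho)\le C_\eps(1+\log^+(1/\rho))^{1/2}$. Since $g$ vanishes near $0$, we get $\delta(g)=0$.

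Now apply Proposition~\ref{p:cascade} with $\eps=\chi=1$, $t=T$ and $s_j=\Lambda^{-j-j_0}$, where $j_0$ is large. To the scales $s_j\in(\rho_m,\rho_{m-1}]$ assign $l_j=h_m$ and successive intervals $I_j\subset J_m$ with $h_m^\beta\int_{I_j}g=s_j/2$. There is room for them, because these $s_j$ sum to at most $2\rho_{m-1}$. For a fixed datum we obtain $[u(T)]_{C^\alpha}\ge c\Lambda^{\alpha J}$ with $J$ arbitrary.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} A.~Agrachev and Yu.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.
\bibitem{ABK} S.~Armstrong, A.~Bou-Rabee and T.~Kuusi, \emph{Superdiffusion and anomalous regularization in self-similar random incompressible flows}, arXiv:2601.22142.
\bibitem{Arnold} V.~Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier 16 (1966), 319--361.
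\bibitem{CaV} L.~Caffarelli and A.~Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. 171 (2010), 1903--1930.
\bibitem{Camp} S.~Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 175--188.
\bibitem{CV} C.~H.~Chan and A.~Vasseur, \emph{Log improvement of the Prodi--Serrin criteria for Navier--Stokes equations}, arXiv:0705.3659.
\bibitem{CS} A.~Cheskidov and R.~Shvydkoy, \emph{On the regularity of weak solutions of the 3D Navier--Stokes equations in $B^{-1}_{\infty,\infty}$}, arXiv:0708.3067.
\bibitem{DS} S.~Daneri and L.~Sz\'ekelyhidi, Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.
\bibitem{FV} S.~Friedlander and V.~Vicol, \emph{Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics}, arXiv:1007.1211.
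\bibitem{Ib1} H.~Ibdah, \emph{Lipschitz continuity of solutions to drift-diffusion equations in the presence of nonlocal terms}, arXiv:2006.01859.
\bibitem{Ib2} H.~Ibdah, \emph{Fundamental solutions to drift-diffusion models with a pressure term and supercritical smoothing effects}, arXiv:2612.12023.
\bibitem{KW} A.~Kumar and F.~Weber, \emph{Mixing and small-scale formation in a passive divergence-free vector field}, arXiv:2605.12883.
\bibitem{MS} S.~Montgomery-Smith, \emph{Conditions implying regularity of the three dimensional Navier--Stokes equation}, Appl. Math. 50 (2005), 451--464.
\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak and A.~Zlato\v s, \emph{On divergence-free drifts}, arXiv:1010.6025.
\bibitem{SV} L.~Silvestre and V.~Vicol, \emph{H\"older continuity for a drift-diffusion equation with pressure}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 637--652.
\bibitem{Sohr} H.~Sohr, \emph{A regularity class for the Navier--Stokes equations in Lorentz spaces}, J. Evol. Equ. 1 (2001), 441--467.
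\bibitem{Zhang} Q.~S.~Zhang, \emph{Local estimates on two linear parabolic equations with singular coefficients}, Pacific J. Math. 223 (2006), 367--396.
\end{thebibliography}

\end{document}
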